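\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\title{A closed Lelong-Skoda transform for pluriharmonic currents and localized self-intersection inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that every positive $dd^c$-closed current $T$ of bidimension $(p,p)$, $1\le p\le k-1$, on a compact K\"ahler manifold of dimension $k$ has exactly the same Lelong numbers as some positive \emph{closed} $(1,1)$-current of mass at most $C\|T\|$. We then extend the self-intersection inequalities of Demailly, M\'eo and Vigny to these currents, in a stronger form which is new for closed currents as well: every component of every Lelong level set is counted, with its own jumping numbers. On $\PP^k$ the best constant in these inequalities is $1$.
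\end{abstract}

\section{Introduction}
Take a reduced plane curve $\mathcal C$ of degree $d$, whose singular points have multiplicities $d_n$. Applied to $[\mathcal C]$, Demailly's self-intersection inequality gives the B\'ezout bound $\sum d_n(d_n-1)\le d^2$. Applied to $[\mathcal C]+d[L]$, with $L$ a generic line, it says nothing about these points, because their multiplicities are now compared with the weight of a line that does not pass through them. We prove an inequality without this defect. It holds in every bidimension, and for positive currents which are only \emph{pluriharmonic}, that is, $dd^c$-closed. The harmonic currents of holomorphic foliations are of this kind.

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $k\ge2$. On $\PP^k$ we use the Fubini-Study form of volume $1$. Let $T$ be a positive pluriharmonic current of bidimension $(p,p)$, $1\le p\le k-1$, with mass $\|T\|:=\int T\wedge\omega^p$ and Lelong numbers $\nu(T,x)$. For $c>0$, the set $E_c:=\{\nu(T,\cdot)\ge c\}$ is analytic of dimension at most $p$. This is due to Siu \cite{Siu} for closed currents and to Dinh, Nguyen and Nguy\^en \cite{DNN} in general. For an irreducible analytic set $V$, put $\|V\|:=\int_V\omega^{\dim V}$, $\nu(T,V):=\inf_V\nu(T,\cdot)$ and
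$$b_j(V):=\sup\{c>0:\ V\text{ lies in an irreducible component of }E_c\text{ of dimension}>j\},$$
with $\sup\emptyset=0$. Thus $0=b_p(V)\le\dots\le b_0(V)\le\nu(T,V)$.

\begin{theorem}\label{A}
There is a constant $C$, depending only on $(X,\omega)$, such that for every positive pluriharmonic current $T$ of bidimension $(p,p)$ and every $0\le q\le p$,
\begin{equation}\label{ineq}
\sum_{\dim V=q}\big(\nu(T,V)-b_p(V)\big)\cdots\big(\nu(T,V)-b_q(V)\big)\,\|V\|\le C\|T\|^{p+1-q},
\end{equation}
where $V$ runs over all irreducible analytic sets of dimension $q$. On $\PP^k$ one can take $C=1$, and this is optimal for all $p$ and $q$.
\end{theorem}

Decreasing sequences of analytic sets in $X$ are stationary, so $E_c=E_{c'}$ for $c'<c$ close to $c$. Hence the nonzero terms of (\ref{ineq}) correspond exactly to the $q$-dimensional components of all the sets $E_c$. For $[\mathcal C]+d[L]$, each singular point of $\mathcal C$ again contributes $d_n(d_n-1)$.

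For closed currents, Demailly \cite{Dem} ($p=k-1$), M\'eo \cite{Meo} ($X$ projective) and Vigny \cite[Theorem 1.1]{Vig} (general case) proved (\ref{ineq}) with $b_j(V)$ replaced by the larger number $b_j:=\inf\{c>0:\dim E_c\le j\}$, and with the sum restricted to $\nu(T,V)>b_q$. Demailly also allows one to keep only the components meeting a given set, but a single sequence $(b_j)$ still serves for the whole sum. Parra \cite{Par} gave estimates relative to a subvariety. Do and Vu \cite{DV} pointed out that the global numbers $b_j$ miss some components. They bounded the sum over the maximal ones, for which $b_q(V)=0$, and a corresponding sum inside a subvariety. Su and Vu \cite{SV} refined the right-hand side of that estimate by non-pluripolar products, a refinement we do not pursue. All these works concern closed currents.

The proof of Theorem \ref{A} rests on the following result.

\begin{theorem}\label{B}
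For every positive pluriharmonic current $T$ of bidimension $(p,p)$, there is a positive closed $(1,1)$-current $S$ such that
$$\nu(S,x)=\nu(T,x)\ \text{ for all }x\in X,\qquad \|S\|\le C\|T\|.$$
Here $C$ depends only on $(X,\omega)$. On $\PP^k$ any $C>1$ will do.
\end{theorem}

For closed $T$, such a current is provided by \cite{Meo} and \cite[Theorem 3.1]{Vig}. For pluriharmonic $T$, Vigny's transform gives only a pluriharmonic current, and his paper ends with Dinh's question on the analyticity of $E_c$. In answering it, the authors of \cite{DNN} construct a closed current with $\nu(S,\cdot)\ge\nu(T,\cdot)$, using Tosatti's transcendental Morse inequality \cite{Tos}, and then argue by induction on the dimension with tangent currents. Such a domination gives no control of the differences in (\ref{ineq}), since $S$ may be very singular along a hypersurface containing $E_c$. The equality in Theorem \ref{B} does. It also reduces the analyticity of $E_c$ directly to Siu's theorem, and its proof does not use that analyticity.

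Section \ref{s2} reduces Theorem \ref{B} to bidegree $(1,1)$. In Section \ref{s3} we start, as in \cite{DNN}, from finitely many conditions on a blow-up. The new step combines Tosatti's inequality with the Hodge index theorem, and shows that the least singular closed current satisfying these conditions has no excess multiplicity. In Section \ref{s4} we cut $T$ repeatedly by attenuated potentials of $S$, as Demailly and M\'eo do. Before each cut we split the current along the level sets, and attenuate by a different amount on each piece. This produces the local numbers $b_j(V)$.

\section{Lelong-Skoda transform of pluriharmonic currents}\label{s2}
We use $dd^c=\frac i\pi\partial\bar\partial$. In a chart centered at $x$, put $\beta:=\frac12dd^c|z|^2$ and $B_r:=\{|z|<r\}$. Let $R$ be a positive pluriharmonic current of bidimension $(m,m)$ on a compact K\"ahler manifold. By the $dd^c$-lemma and Poincar\'e duality, it has a cohomology class $\{R\}$. Set $\nu(R,x,r):=r^{-2m}\int_{B_r}R\wedge\beta^m$. Skoda's formula \cite{Sko} reads
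\begin{equation}\label{J}
\nu(R,x,r)-\nu(R,x,s)=\int_{B_r\setminus B_s}R\wedge(dd^c\log|z|)^m,\qquad 0<s<r.
\end{equation}
By linearity it also holds for differences of such currents. So $\nu(R,x,r)$ decreases to $\nu(R,x)$ as $r\to0$, and this limit does not depend on the chart \cite{AB2}. It follows that $\nu(R,x)$ is upper semicontinuous in $R$, and that the mass of $R$ in a ball of radius $r$ is at most $C\|R\|r^{2m}$. In particular, $R$ has no mass on a local analytic set of dimension less than $m$.

A \emph{model} of $X$ is a modification $\pi:Y\to X$ with $Y$ a compact K\"ahler manifold. We need two known facts, both recalled in \cite[Section 2]{DNN}.

\begin{itemize}
\item[(F1)] If $A$ is a compact analytic set, then $\mathbf 1_AR$ is pluriharmonic. If $A$ is irreducible of dimension $m$, then $\mathbf 1_AR=\lambda[A]$ for a constant $\lambda\ge0$, called the \emph{coefficient} of $A$ in $R$. See \cite{Bas}.
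\item[(F2)] Let $T$ be a positive pluriharmonic $(1,1)$-current and $\pi:Y\to X$ a model. There is a unique positive pluriharmonic current $\pi^*T$ with $\pi_*\pi^*T=T$ and $\{\pi^*T\}=\pi^*\{T\}$. This pull-back is compatible with composition, and is the usual one for closed $T$. If $\pi$ is the blow-up of a point $x$, the exceptional divisor has coefficient $\nu(T,x)$ in $\pi^*T$. See \cite{AB1}, \cite[Theorem 5.5]{DS} and \cite{Vig}.
\end{itemize}

In (F1), the current $R-\lambda[A]$ has no mass on $A$. By the density theorem \cite[2.10.19]{Fed},
\begin{equation}\label{ae}
\nu(R,x)=\lambda\quad\text{for almost every }x\in A.
\end{equation}
The same theorem shows that $\{\nu(R,\cdot)\ge c\}$ has finite $2m$-dimensional Hausdorff measure.

The next proposition is due to Vigny \cite[Section 5]{Vig}, apart from the equality of masses on $\PP^k$, which M\'eo \cite{Meo} obtained for closed currents. We need that equality for pluriharmonic currents, so we give a proof by scaling which covers both constructions.

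\begin{proposition}\label{LS}
Let $T$ be positive pluriharmonic of bidimension $(p,p)$. There is a positive pluriharmonic $(1,1)$-current $\mathcal L(T)$ with the same Lelong numbers as $T$ and with $\|\mathcal L(T)\|\le C\|T\|$. On $\PP^k$ we can have $\|\mathcal L(T)\|=\|T\|$.
\end{proposition}

\begin{proof}
We may assume $p\le k-2$. Let $\widetilde X$ be the blow-up of $X\times X$ along the diagonal, with exceptional divisor $\widetilde\Delta$ and induced submersions $\pi_1,\pi_2:\widetilde X\to X$. The fiber $F_a$ over $(a,a)$ is the space of lines in $T_aX$. It carries the Fubini-Study form $\omega_a$ defined by $\omega(a)$. We choose a smooth closed strongly positive $(p+1,p+1)$-form $\Theta$ on $\widetilde X$ with $\Theta|_{F_a}=\omega_a^{p+1}$ for all $a$, and put
$$\mathcal L(T):=(\pi_1)_*(\pi_2^*T\wedge\Theta).$$
This is a positive pluriharmonic $(1,1)$-current of mass $\langle T,(\pi_2)_*(\Theta\wedge\pi_1^*\omega^{k-1})\rangle\le C\|T\|$.

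In general, take a metric $h$ on $\mathcal O(-\widetilde\Delta)$ which extends the metric induced by $\omega$ over $\widetilde\Delta$. For $A$ large, $c_1(h)+A(\pi_1^*\omega+\pi_2^*\omega)$ is K\"ahler, and we let $\Theta$ be its $(p+1)$-th power.

On $\PP^k$ we choose differently. In the Grassmannian of lines, the lines meeting a linear space $G$ of dimension $k-p-2$ form a subvariety of codimension $p+1$. Average it over $U(k+1)$, and let $\Theta$ be the pull-back of the resulting smooth form to $\widetilde X$. Its restriction to $F_a$ is invariant and of degree one, so it equals $\omega_a^{p+1}$. By invariance, $(\pi_2)_*(\Theta\wedge\pi_1^*\omega^{k-1})=e\,\omega^p$. Here $e$ counts the pairs $(x,y)$, with $x$ on a generic line and $y$ on a generic $p$-plane $L$, such that the line $xy$ meets $G$. The point $x$ must lie in the hyperplane spanned by $L$ and $G$, and it then determines $y$. So $e=1$, and the masses are equal.

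Now fix $a$ and a chart centered at $a$ with $\omega(a)=\beta$. Choose a smooth radial function $\chi\ge0$, supported in $B_1$, with $\int_{\CC^{k-1}}\chi\beta^{k-1}=1$. Then
$$\nu(\mathcal L(T),a)=\lim_{r\to0}\langle T,K_r\rangle,\qquad K_r:=(\pi_2)_*\big(\Theta\wedge\pi_1^*(r^{2-2k}\chi(x/r)\beta^{k-1})\big).$$
Off the diagonal, the coefficients of $\Theta$ are $O({\rm dist}(x,y)^{-2p-2})$. Hence $|K_r(y)|\le Cr^2{\rm dist}(y,a)^{-2p-2}$ outside $B_{2r}$. Summing over dyadic shells, we see that for $M\ge2$ the complement of $B_{Mr}$ contributes $O(M^{-2})$ to $\langle T,K_r\rangle$, uniformly in $r$.

Let $h_r(y):=ry$. The dilation $(h_r,h_r)$ lifts to the blow-up, and as $r\to0$ the lift converges smoothly to the projection onto $F_a$. So the dilates of $\Theta$ converge there to $(dd^c\log|x-y|)^{p+1}$, and $h_r^*K_r$ converges locally uniformly on $\CC^k$ to
$$K(y):=\int_x(dd^c\log|x-y|)^{p+1}\wedge\chi(x)\beta(x)^{k-1}.$$
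Along some sequence $r\to0$, the currents $h_r^*T$ converge to a positive pluriharmonic current $T_0$ with $\nu(T_0,0,\rho)=\nu(T,a)$ for all $\rho>0$. The estimate above gives $\nu(\mathcal L(T),a)=\langle T_0,K\rangle$.

The current $T_0$ has no mass at $0$, and by (\ref{J}) we have $T_0\wedge(dd^c\log|y|)^p=0$ off $0$. Since $K$ is $U(k)$-invariant, it can be written $f_1(|y|)\beta^p+f_2(|y|)(dd^c\log|y|)^p$ off $0$. Therefore $\langle T_0,K\rangle=c_0\,\nu(T,a)$, where $c_0=\int_0^\infty f_1(\rho)\,d(\rho^{2p})$.

To find $c_0$, write $y=(y',y'')\in\CC^p\times\CC^{k-p}$ and evaluate $K$ on $[y''=0]$. By Crofton's formula, $(dd^c\log|z|)^{p+1}$ is the average of the vector subspaces of dimension $k-p-1$. Almost all of them project isomorphically onto hyperplanes of $\CC^{k-p}$. So integrating $(dd^c\log|x-y|)^{p+1}$ over $\{y''=0\}$ gives $dd^c\log|x''|$, an average of hyperplanes through $0$. The normalization of $\chi$ yields $c_0=1$.
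\end{proof}

\section{Closed currents with the same Lelong numbers}\label{s3}
A \emph{divisor over $X$} is a prime divisor $E$ in a model $\pi:Y\to X$, identified with its strict transforms in higher models. For a positive pluriharmonic $(1,1)$-current $T$, let $\lambda_E(T)$ be the coefficient of $E$ in $\pi^*T$. By (F2), it does not depend on the model. In this section we prove the following statement.

\begin{theorem}\label{C}
Let $T$ be a positive pluriharmonic $(1,1)$-current and $\eta$ a K\"ahler form on $X$. There is a positive closed current $S$ in the class $\{T\}+\{\eta\}$ such that $\lambda_E(S)=\lambda_E(T)$ for every divisor $E$ over $X$. In particular, $\pi^*S$ and $\pi^*T$ have the same Lelong number at every point of every model.
\end{theorem}

The last assertion follows from the first by blowing up a point. Theorem \ref{B} follows, for $T\ne0$, by applying Theorem \ref{C} to $\mathcal L(T)$ with $\eta=\varepsilon\|T\|\omega$.

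We use the following results, valid on any compact K\"ahler manifold $Y$ of dimension $k$.

\begin{itemize}
\item[(F3)] The volume of a $(1,1)$-class is invariant under pull-back to a model, and does not decrease when a pseudoeffective class is added. If $\gamma$ is big, there are models $\mu_n:Y_n\to Y$ with $\mu_n^*\gamma=P_n+\{D_n\}$, where $P_n$ is a K\"ahler class, $D_n$ is an effective real divisor and $P_n^k\to\vol(\gamma)>0$. See \cite{Bo1}.
\item[(F4)] If $\alpha,\alpha'$ are nef, then $\vol(\alpha-\alpha')\ge\alpha^k-k\,\alpha^{k-1}\cdot\alpha'$. This is Tosatti's theorem \cite{Tos}; the projective case is in \cite{WN1}. Together with \cite{FX,Tom}, it implies that the class of a positive pluriharmonic $(1,1)$-current contains a positive closed current \cite[Lemma 3.1]{DNN}.
\item[(F5)] Let $\Omega$ be a product of $k-2$ nef classes and put $Q(\xi,\xi'):=\xi\cdot\xi'\cdot\Omega$. Then $Q(\xi,\xi)Q(P,P)\le Q(\xi,P)^2$ for every real $(1,1)$-class $\xi$ and every nef class $P$. This is the Hodge index theorem; see \cite{DN} for K\"ahler classes, and pass to the limit.
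\end{itemize}

The key point is that, in a big class, a pluriharmonic current cannot be less singular along a divisor than all the closed currents. On a surface the proof is Zariski's negativity argument. The descending induction used in higher dimension is close in spirit to arguments in \cite{Blo,DF}.

\begin{proposition}\label{key}
Let $T$ be a positive pluriharmonic $(1,1)$-current on $Y$ whose class $\gamma$ is big. Let $S_{\min}$ be a positive closed current with minimal singularities in $\gamma$. Then $\lambda_E(S_{\min})\le\lambda_E(T)$ for every prime divisor $E\subset Y$.
\end{proposition}

\begin{proof}
Fix a K\"ahler form $\omega_Y$ such that $\{\omega_Y\}\pm\gamma$ are K\"ahler classes. Take $\mu_n,P_n,D_n$ as in (F3) and put $H_n:=\mu_n^*\{\omega_Y\}$. We drop the index $n$ and identify divisors with their classes. Constants $C$ do not depend on $n$. The classes $P$, $H$ and $\mu^*\gamma+H$ are nef, and $H-P$ and $2H-(\mu^*\gamma+H)$ are pseudoeffective. So all intersection numbers of these three classes are bounded, and
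\begin{equation}\label{bd}
P^k\le P^i\cdot H^{k-i}\le H^k=\int_Y\omega_Y^k\qquad(0\le i\le k).
\end{equation}

\emph{Step 1: orthogonality.} This step is the argument of \cite{BDPP}. For $0<t<1$ we have $P+tD=\alpha_t-tH$, where $\alpha_t:=(1-t)P+t(\mu^*\gamma+H)$ is nef. By (F3) and (F4),
$$\vol(\gamma)\ge\vol(P+tD)\ge\alpha_t^k-kt\,\alpha_t^{k-1}\cdot H\ge P^k+kt\,P^{k-1}\cdot D-Ct^2.$$
Letting $n\to\infty$ and then $t\to0$, we get $P^{k-1}\cdot D\to0$.

\emph{Step 2: the excess divisor.} Write $D=\sum d_GG$, and set
$$N:=\sum_G\big(d_G-\lambda_G(T)\big)_+G,\qquad T':=\mu^*T-[D-N].$$
Then $T'$ is positive and pluriharmonic, its class is $P+N$, and it has no mass on any component of $N$. We claim that
\begin{equation}\label{pos}
(P+N)\cdot N\cdot P^j\cdot H^{k-2-j}\ge0\qquad(0\le j\le k-2).
\end{equation}
Let $G$ be a component of $N$. Let $s$ be the canonical section of $\mathcal O(G)$ and $\theta_G$ the curvature of a smooth metric on this bundle. For $\varepsilon>0$, the class of $G$ contains the smooth form
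$$\theta_G+\tfrac12dd^c\log(|s|^2+\varepsilon)\ \ge\ \frac{\varepsilon}{|s|^2+\varepsilon}\,\theta_G.$$
Wedge both sides with $T'$ and with smooth semipositive representatives of the factors of $P^j\cdot H^{k-2-j}$, and integrate. The left side gives $(P+N)\cdot G\cdot P^j\cdot H^{k-2-j}$. The right side tends to $0$ with $\varepsilon$ by dominated convergence, since $T'$ has no mass on $G$. Summing over $G$ with the coefficients of $N$ proves (\ref{pos}).

\emph{Step 3: the excess tends to zero.} Put $a_j:=N\cdot P^j\cdot H^{k-1-j}\ge0$. We show by descending induction on $j$ that $a_j\to0$ as $n\to\infty$. For $j=k-1$ this follows from Step 1, since $N\le D$. Suppose that $a_{j+1}\to0$, and take $\Omega=P^j\cdot H^{k-2-j}$ in (F5). We have
$$Q(N,P)=a_{j+1},\qquad Q(N,H)=a_j,\qquad Q(N,N)\ge-a_{j+1},$$
the last by (\ref{pos}). For $t>0$, apply (F5) to $\xi=N+tH$ and use (\ref{bd}):
$$2ta_j-a_{j+1}\le Q(\xi,\xi)\le\frac{\big(a_{j+1}+tQ(H,P)\big)^2}{Q(P,P)}\le C(a_{j+1}+t)^2.$$
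So $\limsup_n a_j\le Ct/2$ for every $t>0$, which completes the induction.

\emph{Step 4: conclusion.} Let $d$ be the coefficient in $D$ of the strict transform of $E$. Adding $[D]$ to a K\"ahler form in $P$ and pushing forward, we obtain a positive closed current in $\gamma$ in which $E$ has coefficient $d$. Hence $\lambda_E(S_{\min})\le d$, and
$$\big(\lambda_E(S_{\min})-\lambda_E(T)\big)\int_E\omega_Y^{k-1}\le\big(d-\lambda_E(T)\big)_+\int_E\omega_Y^{k-1}\le a_0\longrightarrow0.\qedhere$$
\end{proof}

To treat all divisors at once we will take a decreasing limit of potentials. Lelong numbers can jump in such a limit, and the following result of Darvas, Di Nezza and Lu prevents this. Let $\theta$ be a smooth closed $(1,1)$-form in a big class. For a $\theta$-psh function $u$, write $\lambda_E(u):=\lambda_E(\theta+dd^cu)$, and let $m(u)$ be the total mass of the non-pluripolar product $(\theta+dd^cu)^k$. If $v\le u$ then $m(v)\le m(u)$, by \cite{WN2}. A $\theta$-psh function $u\le0$ with $m(u)>0$ is a \emph{model potential} if every $\theta$-psh function $v\le0$ with $v\le u+O(1)$ satisfies $v\le u$.

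\begin{lemma}\label{model}
If model potentials $u_n$ decrease to $u$ and $\inf_n m(u_n)>0$, then $\lambda_E(u_n)\to\lambda_E(u)$ for every divisor $E$ over $X$.
\end{lemma}

\begin{proof}
We follow \cite[Lemma 2.1]{DXZ}. By \cite[Proposition 4.6 and Lemma 4.3]{DDL}, for $0<t<1$ and $n$ large there is a $\theta$-psh function $v$ with $(1-t)u_n+tv\le u$. So $\lambda_E(u_n)\le\lambda_E(u)\le\lambda_E(u_n)+t\lambda_E(v)$. The number $\lambda_E(v)$ is bounded in terms of $E$ and $\{\theta\}$, and $t$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Fix a smooth closed form $\theta$ in $\{T\}+\{\eta\}$. For a finite set $F$ of divisors over $X$, let $\mathcal U_F$ be the set of $\theta$-psh functions $u\le0$ such that $\lambda_E(u)\ge\lambda_E(T)$ for all $E\in F$.

Choose a model $\pi:Y\to X$ containing all $E\in F$, and put $D_F:=\sum_{E\in F}\lambda_E(T)E$. The current $T_F:=\pi^*T-[D_F]$ is positive and pluriharmonic. By (F4), its class contains a positive closed current $R_F$. So the class $\gamma$ of $T_F+\pi^*\eta$ is big. Every positive closed current in $\pi^*\{\theta\}$ is the pull-back of one in $\{\theta\}$. Hence each positive closed current $R\in\gamma$ gives a function $u\in\mathcal U_F$ with
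$$\pi^*(\theta+dd^cu)=R+[D_F].$$
We use this twice. The choice $R=R_F+\pi^*\eta$ gives $u'\in\mathcal U_F$ with $\theta+dd^cu'\ge\eta$, so that $m(u')\ge\int\eta^k$. A current $R$ with minimal singularities gives $u''\in\mathcal U_F$. By Proposition \ref{key} applied to $T_F+\pi^*\eta$, which has no mass on the divisors of $F$, we have $\lambda_E(u'')=\lambda_E(T)$ for $E\in F$.

The family $\mathcal U_F$ is stable under finite maxima and under $L^1$ limits. By Choquet's lemma it has a largest element $u_F$, and $\sup u_F=0$. Since $u_F\ge\max(u',u'')$,
\begin{equation}\label{uF}
m(u_F)\ge\int_X\eta^k,\qquad\lambda_E(u_F)=\lambda_E(T)\quad(E\in F).
\end{equation}
A $\theta$-psh function $v\le0$ with $v\le u_F+O(1)$ belongs to $\mathcal U_F$, so $u_F$ is a model potential.

The functions $u_F$ decrease as $F$ grows, and $I:=\inf_F\int u_F\,\omega^k$ is finite because $\sup u_F=0$. Choose $F_1\subset F_2\subset\cdots$ with $\int u_{F_n}\omega^k\to I$, and let $u:=\lim u_{F_n}$. Let $E$ be any divisor over $X$. The functions $u_{F_n\cup\{E\}}$ decrease to a $\theta$-psh function which is at most $u$ and has the same integral $I$. So their limit is $u$. By Lemma \ref{model} and (\ref{uF}),
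$$\lambda_E(u)=\lim_n\lambda_E(u_{F_n\cup\{E\}})=\lambda_E(T).$$
Thus $S:=\theta+dd^cu$ is the required current.
\end{proof}

\begin{remark}
Let $T$ be a positive pluriharmonic $(1,1)$-current. As $\eta$ is arbitrary, Theorem \ref{C} shows that the minimal multiplicities of $\{T\}$, in the sense of \cite{Bo2}, are at most the Lelong numbers of $T$. So $\{T\}$ is nef if these all vanish, and it is modified nef if $T$ has no mass on any hypersurface. For surfaces this is the nefness statement of \cite[Theorem 1.5]{DNN}.
\end{remark}

\begin{remark}
Unlike $\mathcal L(T)$, the current $S$ is obtained from an envelope. We do not claim that it depends linearly or continuously on $T$, and we do not know whether Theorem \ref{C} holds with $\eta=0$.
\end{remark}

\section{Localized Demailly's inequality}\label{s4}
Let $T$ be as in Theorem \ref{A} and $S$ as in Theorem \ref{B}. Write $f:=\nu(T,\cdot)=\nu(S,\cdot)$ and $b_j(x):=b_j(\{x\})$. Quasi-psh functions with analytic singularities are understood to be smooth outside their polar set. We use Demailly's regularization in the following form.

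\begin{lemma}\label{att}
There is a number $0\le\Lambda\le C\|S\|$, equal to $\|S\|$ on $\PP^k$, with the following property. For all $c,\delta>0$, there is a $(\Lambda+\delta)\omega$-psh function $\varphi$ with analytic singularities, whose polar set lies in $E_c$, such that $\nu(\varphi,\cdot)\ge f-c-\delta$.
\end{lemma}

\begin{proof}
If $c>\sup f$, take $\varphi=0$. Otherwise $c\le C\|S\|$. The harmonic representative $\theta$ of $\{S\}$ satisfies $\theta\le C\|S\|\omega$, and equals $\|S\|\omega$ on $\PP^k$. By \cite[Theorem 1.1]{Dem}, there is a quasi-psh function $\psi$ with
$$\theta+dd^c\psi\ge-(Ac+\delta/2)\omega,\qquad\nu(\psi,\cdot)=(f-c)_+.$$
Here $A\ge0$ depends only on a lower bound for the curvature of $TX$, and $A=0$ on $\PP^k$. By \cite[Proposition 3.7]{Dem}, at the cost of a further loss of $\delta\omega/2$, we can replace $\psi$ by a function $\varphi$ with analytic singularities and $\nu(\psi,\cdot)-\delta\le\nu(\varphi,\cdot)\le\nu(\psi,\cdot)$. Its polar set is $\{\nu(\varphi,\cdot)>0\}\subset E_c$.
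\end{proof}

Next we cut a pluriharmonic current by such a function. We assume neither that the function is integrable with respect to the current, nor that its polar set has small dimension. The proof adapts Demailly's comparison argument for Lelong numbers.

\begin{lemma}\label{cut}
Let $R$ be positive pluriharmonic of bidimension $(m,m)$, $m\ge1$. Let $a>0$, and let $\varphi$ be an $a\omega$-psh function with analytic singularities such that $R$ has no mass on $\{\varphi=-\infty\}$. Then there is a positive pluriharmonic current $R'$ of bidimension $(m-1,m-1)$, supported in ${\rm supp}\,R$, such that
$$\|R'\|=a\|R\|,\qquad\nu(R',x)\ge\nu(R,x)\,\nu(\varphi,x)\quad\text{for all }x\in X.$$
\end{lemma}

\begin{proof}
Let $M(s,t)$ be a regularized maximum, equal to $\max(s,t)$ when $|s-t|\ge1$. The functions $\varphi_n:=M(\varphi,-n)$ are smooth and $a\omega$-psh. So the currents $R_n:=R\wedge(a\omega+dd^c\varphi_n)$ are positive, pluriharmonic and of mass $a\|R\|$. Let $R'$ be a cluster value of $(R_n)$.

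Fix a point $x$ with $\nu(\varphi,x)>0$, numbers $0<\lambda<\nu(\varphi,x)$ and $0<\tau<1$, and a small coordinate ball $B_r$ around $x$. Choose a function $g\le0$, smooth on $X\setminus\{x\}$, compactly supported in $B_r$ and equal to $\log(|z|/r)$ on $B_{r/2}$. Choose a smooth convex function $\kappa$ with $\kappa(t)=t$ for $t\ge0$ and $\kappa'(t)=e^{2t}$ for $t\le\log\tau$. For $0<\varepsilon<r/4$, define
$$g_\varepsilon:=\kappa\big(\log(|z|/\varepsilon)\big)+\log(\varepsilon/r)\ \text{ on }B_{r/2},\qquad g_\varepsilon:=g\ \text{ elsewhere}.$$
This function is smooth, it is psh on $B_{r/2}$, and $g\le g_\varepsilon\le0$. On $B_{\tau\varepsilon}$ we have $dd^cg_\varepsilon=\varepsilon^{-2}\beta$.

Near $x$ we have $\varphi\le\nu(\varphi,x)\log|z|+O(1)$. So, given $n$, we can take $\varepsilon$ so small that $\varphi\le\lambda g-n-1$ on $B_\varepsilon$. Set
$$w:=M(\varphi,\lambda g_\varepsilon-n),\qquad\widehat R:=R\wedge(a\omega+dd^cw).$$
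The function $w$ is smooth, so $\widehat R$ is a difference of positive pluriharmonic currents. Since $w-\varphi_n$ has compact support in $B_r$ and $dd^cR=0$,
$$\nu(R_n,x,r)=\nu(\widehat R,x,r).$$
The form $a\omega+dd^cw$ is semipositive on $B_{r/2}$. It is also semipositive on $\{\varphi>1-n\}$, where $w=\varphi$. Elsewhere it is at least $-C_1\omega$, with $C_1$ independent of $n$ and $\varepsilon$. As $dd^c\log|z|$ is bounded on $B_r\setminus B_{r/2}$, formula (\ref{J}) gives
$$\nu(\widehat R,x,r)\ge\nu(\widehat R,x,\tau\varepsilon)-C_2\big\|\mathbf 1_{\{\varphi\le1-n\}}R\big\|,$$
with $C_2$ independent of $n$ and $\varepsilon$. Finally, $w=\lambda g_\varepsilon-n$ on $B_\varepsilon$, so
$$\nu(\widehat R,x,\tau\varepsilon)\ge\frac{\lambda\varepsilon^{-2}}{(\tau\varepsilon)^{2m-2}}\int_{B_{\tau\varepsilon}}R\wedge\beta^m=\lambda\tau^2\nu(R,x,\tau\varepsilon)\ge\lambda\tau^2\nu(R,x).$$
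The mass of $R$ on $\{\varphi\le1-n\}$ tends to $0$ by hypothesis. Hence $\liminf_n\nu(R_n,x,r)\ge\lambda\tau^2\nu(R,x)$, and therefore
$$r^{2-2m}\int_{\overline B_r}R'\wedge\beta^{m-1}\ge\lambda\tau^2\nu(R,x).$$
Let $r\to0$, then $\tau\to1$ and $\lambda\to\nu(\varphi,x)$.
\end{proof}

We now split the current before cutting it, much as one splits a cycle in the St\"uckrad-Vogel intersection algorithm. Attenuation at the generic Lelong number of one fixed subvariety was used in \cite{DV}.

\begin{proposition}\label{step}
Let $R$ be positive pluriharmonic of bidimension $(m,m)$, $m\ge1$. There is a positive pluriharmonic current $R'$ of bidimension $(m-1,m-1)$, supported in ${\rm supp}\,R$, such that
$$\|R'\|=\Lambda\|R\|,\qquad\nu(R',x)\ge\nu(R,x)\big(f(x)-b_{m-1}(x)\big)\quad\text{for all }x\in X.$$
\end{proposition}

\begin{proof}
Fix $\delta>0$ and put $E_0:=X$. By (F1), the currents
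$$R_i:=\mathbf 1_{E_{i\delta}\setminus E_{(i+1)\delta}}R\qquad(i\ge0)$$
are positive and pluriharmonic. Their sum is $R$, and only finitely many are nonzero because $f$ is bounded. Let $\varphi_i$ be given by Lemma \ref{att} for $c=(i+1)\delta$. Its polar set carries no mass of $R_i$. So Lemma \ref{cut} gives currents $R_i'$ of mass $(\Lambda+\delta)\|R_i\|$ with
$$\nu(R_i',x)\ge\nu(R_i,x)\big(f(x)-i\delta-2\delta\big).$$
Suppose that $\nu(R_i,x)>0$. Then $R$ has mass on $E_{i\delta}$ in every neighborhood of $x$. Hence $E_{i\delta}$ has dimension at least $m$ at $x$, and so $i\delta\le b_{m-1}(x)$. It follows that $R^\delta:=\sum_iR_i'$, which has mass $(\Lambda+\delta)\|R\|$, satisfies
$$\nu(R^\delta,x)\ge\nu(R,x)\big(f(x)-b_{m-1}(x)-2\delta\big)\quad\text{for all }x.$$
By upper semicontinuity of Lelong numbers, we can take for $R'$ any cluster value of $R^\delta$ as $\delta\to0$.
\end{proof}

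\begin{proof}[Proof of Theorem \ref{A}]
Start from $R=T$ and apply Proposition \ref{step} for $m=p,\dots,q+1$. Since $b_p(x)=0$, we obtain a positive pluriharmonic current $T_q$ of bidimension $(q,q)$ with
$$\|T_q\|=\Lambda^{p-q}\|T\|,\qquad\nu(T_q,x)\ge\prod_{j=q}^p\big(f(x)-b_j(x)\big)\quad\text{for all }x\in X.$$
Let $V$ be irreducible of dimension $q$. The sets $E_c$ with $c>0$ rational have countably many components in all. Almost every $x\in V$ lies only on those components which contain $V$, and for such $x$ we have $f(x)=\nu(T,V)$ and $b_j(x)=b_j(V)$. By (F1) and (\ref{ae}),
$$\mathbf 1_VT_q\ge\prod_{j=q}^p\big(\nu(T,V)-b_j(V)\big)\,[V].$$
The intersection of two distinct such sets $V$ carries no mass of $T_q$. So the left side of (\ref{ineq}) is at most $\|T_q\|\le C\|T\|^{p+1-q}$.

On $\PP^k$ we have $\Lambda=\|S\|\le(1+\varepsilon)\|T\|$ with $\varepsilon>0$ arbitrary, which gives $C=1$. To see that this is optimal, let $T$ be the invariant average of the $p$-planes containing a fixed $q$-plane $V$. It has mass $1$, and its Lelong number is $1$ on $V$ and $0$ elsewhere. Both sides of (\ref{ineq}) are then equal to $1$.
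\end{proof}

\begin{remark}
Let $W$ be an irreducible analytic set of dimension $m$, and define $b_j^W$ like $b_j$, with $E_c\cap W$ in place of $E_c$. If $R$ is supported in $W$, then in the proof of Proposition \ref{step} the current $R_i$ is carried by $E_{i\delta}\cap W$. So the proposition holds with $b^W_{m-1}$. Starting from $R=[W]$, we get for $q<m$
$$\sum_{V\subset W,\ \dim V=q}\ \prod_{j=q}^{m-1}\big(\nu(T,V)-b^W_j(V)\big)\,\|V\|\le C\|W\|\,\|T\|^{m-q}.$$
If $V$ is maximal among the irreducible analytic subsets of $W$ with $\nu(T,V)>\nu(T,W)$, then every $b_j^W(V)$ in this product equals $\nu(T,W)$. Keeping only these terms gives \cite[Theorem 1.1]{DV}, now for pluriharmonic currents.
\end{remark}

\end{document}
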